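\documentclass[aps,prd,notitlepage,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{An automatic axion in a 3-$N$-1 setup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 3-3-1 axion models the Peccei-Quinn (PQ) symmetry is imposed, either directly or through extra discrete symmetries. We show that it follows from gauge invariance once $\mathrm{SU(3)_L}$ is enlarged to $\mathrm{SU}(N)_{\rm L}$. With three families, anomaly cancellation forces the phase rotation that completes $\mathrm{SU}(N)_{\rm L}$ to $\mathrm{U}(N)_{\rm L}$ to be a PQ symmetry. It has domain wall number one and photon-to-gluon anomaly ratio $-4/3$, for every $N$ and every embedding of electric charge. We build an invisible axion model on this basis, with gauged $B-L$ and no imposed global symmetry. PQ violation starts at dimension $N$, and Planck-suppressed operators with unit coefficients leave $|\bar\theta|<10^{-10}$ already for $N=8$. Neutrinos are exactly Dirac, and the axion has both DFSZ-like and KSVZ-like limits. The costs are a QCD coupling that grows towards the Planck scale, though it stays below $0.3$ at two loops, and superheavy stable particles that must not be produced after inflation.
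\end{abstract}

\maketitle

\section{Introduction}

The standard model explains neither the smallness of the QCD angle $\bar\theta$ nor the number of fermion families. The first problem is solved by the Peccei-Quinn (PQ) mechanism~\cite{PQ}, whose axion~\cite{WW} can be made invisible in the DFSZ~\cite{DFSZ} or KSVZ~\cite{KSVZ} manner. The second can be traced to anomaly cancellation, as in the Singer-Valle-Schechter (SVS) theory~\cite{SVS} and other 3-3-1 models~\cite{331}.

Dias, Leite, Valle and Vaquera-Araujo~\cite{DLVV} combined the two ideas. Their extension of the SVS theory has Dirac seesaw neutrinos, domain wall number $N_{DW}=1$, flavor-changing axion couplings, and an enhanced coupling to photons, $C_{a\gamma}/C_{ag}=-4/3$. Its phenomenology was developed in Ref.~\cite{KLV}. The PQ symmetry of this model is an assumption. The field that contains the axion is a gauge singlet, so gauge invariance allows even a tadpole for it. The model therefore has the axion quality problem~\cite{quality} in its most severe form. Other 3-3-1 constructions obtain the symmetry by omitting a cubic scalar coupling~\cite{Pal}, or protect it by postulating discrete groups such as $Z_{13}$~\cite{discrete}.

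Automatic PQ symmetries were first sought in grand unified theories~\cite{GUT}. More recently they have been obtained from the $N$-ality of a hidden $\mathrm{SU}(N)$ gauge group~\cite{DNU,LeeYin,Ardu}, whose center removes the domain walls through the Lazarides-Shafi mechanism~\cite{LS}. The cosmology of such models is studied in Refs.~\cite{LRS,DDNN}. In all of them the protecting group commutes with the standard model, and its fermions are chosen to supply the QCD anomaly.

Here we identify the protecting group with the electroweak group itself. The three families then supply the QCD anomaly, and cannot fail to do so. Anomaly-free $\mathrm{SU(3)_c}\otimes\mathrm{SU}(N)_{\rm L}\otimes\mathrm{U(1)_X}$ spectra are known~\cite{Pleitez,Kong}, but to our knowledge their connection with the axion is not. We show that
\begin{itemize}
\item the values $N_{DW}=1$ and $C_{a\gamma}/C_{ag}=-4/3$ of Ref.~\cite{DLVV} follow from anomaly cancellation alone, for any $N\ge3$ and any charge embedding;
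\item with one antisymmetric scalar and gauged $B-L$, the axion is invisible and its symmetry is accidental and of high quality;
\item the KSVZ-like limit, found to be unattainable in Ref.~\cite{DLVV}, is realized.
\end{itemize}

Sec.~\ref{sec:model} contains the general result and the field content of the model. Sec.~\ref{sec:scalar} treats symmetry breaking, and Secs.~\ref{sec:quarks} and~\ref{sec:leptons} the fermion masses. The couplings and quality of the axion are derived in Sec.~\ref{sec:axion}, and we conclude in Sec.~\ref{sec:conc}.

\section{Field content and symmetries}
\label{sec:model}

\subsection{Three families imply a Peccei-Quinn symmetry}
\label{sec:general}

Consider any anomaly-free $\mathrm{SU(3)_c}\otimes\mathrm{SU}(N)_{\rm L}\otimes\mathrm{U(1)_X}$ theory with $N\ge3$, in which $\mathrm{SU(2)_L}$ acts on the first two components. The electric charge is $Q=T+X$, where $T$ is an arbitrary traceless diagonal matrix with $T_{11}-T_{22}=1$. We assume that each of the six standard fermion doublets lies in an $\mathbf N$ ($\eta=+1$) or an $\mathbf{N^*}$ ($\eta=-1$), and that all other fermions are $\mathrm{SU}(N)_{\rm L}$ singlets.

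Let $n_q$ and $n_\ell$ be the sums of $\eta$ over the three quark and the three lepton multiplets. The $[\mathrm{SU}(N)_{\rm L}]^3$ anomaly cancels if and only if $3n_q+n_\ell=0$. Both numbers are odd and $|n_\ell|\le3$. Up to overall conjugation, the only solution is
\begin{equation}
n_\ell=3,\qquad n_q=-1 .
\end{equation}

Now define the charge $I$ of a field as the number of its fundamental minus antifundamental $\mathrm{SU}(N)_{\rm L}$ indices. It generates the phase rotation in $\mathrm{U}(N)_{\rm L}$. The center of $\mathrm{SU}(N)_{\rm L}$ acts as $e^{2\pi iI/N}$, so every gauge-invariant operator has
\begin{equation}\label{center}
I=kN,\qquad k\in\mathbb Z .
\end{equation}
If the scalars are fundamentals or singlets, no field has $|I|$ larger than its mass dimension. For $N\ge5$, $\mathrm{U(1)}_I$ is then an accidental symmetry of the renormalizable Lagrangian.

To find its anomalies, let multiplet $r$ have color multiplicity $d_r$. Its doublet has hypercharge $Y_r=X_r+\eta_r\tau$, with $\tau=(T_{11}+T_{22})/2$. We have
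\begin{equation}\label{sums}
\sum_r\eta_rd_r=0,\qquad\sum_rd_rY_r=0 .
\end{equation}
The first relation shows that $\mathrm{U(1)}_I$ has no $[\mathrm{SU}(N)_{\rm L}]^2$ anomaly. In the normalization of Ref.~\cite{DLVV}, the color and electromagnetic anomalies are
\begin{align}
C_{ag}&=Nn_q=-N,\label{Cag}\\
C_{a\gamma}&=2\sum_r\eta_rd_r\sum_{i=1}^N(X_r+\eta_rT_{ii})^2
=2N\sum_r\eta_rd_r(Y_r-\eta_r\tau)^2\nonumber\\
&=2N\sum_r\eta_rd_rY_r^2=2N\left(\frac34-\frac3{36}\right)=\frac43N .
\end{align}
The terms in $\mathrm{tr}\,T^2$, $\tau$ and $\tau^2$ drop out by Eq.~(\ref{sums}).

Since $C_{ag}\ne0$, $\mathrm{U(1)}_I$ is a PQ symmetry. Suppose that it is the only spontaneously broken global symmetry. The axion generator differs from $I$ by gauge generators, which have no anomalies. Moreover, $\bar\theta$ changes by $2\pi$ under a rotation by $2\pi/N$, and this rotation is a gauge transformation. Hence
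\begin{equation}\label{universal}
\frac{C_{a\gamma}}{C_{ag}}=-\frac43,\qquad N_{DW}=1,
\end{equation}
independently of $N$, of $T$ and of the scalar sector.

The charges of Ref.~\cite{DLVV} are the case $N=3$. Setting $PQ_{\Phi_1}=PQ_{\Phi_3}=-PQ_{Q_{\alpha L}}=1$ and $PQ_\sigma=-3$ in their table gives $I$ for all quarks and scalar triplets, and $I+3/2$ for $\psi_{aL}$ and $e_{aR}$. The common lepton shift affects neither anomaly. For $N=3$, however, the $I$-violating term $\Phi_1\Phi_2\Phi_3$ is renormalizable, so the symmetry must be imposed.

\subsection{The model}

We take the gauge group $\mathrm{SU(3)_c}\otimes\mathrm{SU}(N)_{\rm L}\otimes\mathrm{U(1)_X}\otimes\mathrm{U(1)_{B-L}}$, with $N\ge7$ and
\begin{equation}
Q=T_3+X .
\end{equation}
This embedding, studied for $N=3$ in Ref.~\cite{HueNinh}, gives the new fermions small hypercharges. The fields are listed in Table~\ref{tab1}. Throughout, $a=1,2,3$, $\alpha=1,2$, $j=3,\dots,N$ and $n=N-2$. The left-handed multiplets are
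\begin{equation}
\psi_{aL}=(\nu_a,e_a,E_{aj})_L^T,\quad
Q_{3L}=(u_3,d_3,J_{3j})_L^T,\quad
Q_{\alpha L}=(d_\alpha,-u_\alpha,J_{\alpha j})_L^T .
\end{equation}

\begin{table}[h]
\begin{tabular}{cccc}
\hline\hline
Field & 3-$N$-1 representation & $B-L$ & $I$ (accidental)\\ \hline
$\psi_{aL}$ & $(\mathbf1,\mathbf N,-1/2)$ & $-1$ & $1$\\
$Q_{3L}$ & $(\mathbf3,\mathbf N,1/6)$ & $1/3$ & $1$\\
$Q_{\alpha L}$ & $(\mathbf3,\mathbf{N^*},1/6)$ & $1/3$ & $-1$\\
$u_{aR}$ & $(\mathbf3,\mathbf1,2/3)$ & $1/3$ & $0$\\
$d_{aR}$ & $(\mathbf3,\mathbf1,-1/3)$ & $1/3$ & $0$\\
$J_{ajR}$ & $(\mathbf3,\mathbf1,1/6)$ & $1/3$ & $0$\\
$e_{aR}$ & $(\mathbf1,\mathbf1,-1)$ & $-1$ & $0$\\
$E_{ajR}$ & $(\mathbf1,\mathbf1,-1/2)$ & $-1$ & $0$\\
$\nu_{aR}$ & $(\mathbf1,\mathbf1,0)$ & $-4,-4,5$ & $0$\\ \hline
$\Phi_1$ & $(\mathbf1,\mathbf N,-1/2)$ & $0$ & $1$\\
$\Phi_2$ & $(\mathbf1,\mathbf N,1/2)$ & $0$ & $1$\\
$\Phi_j$ & $(\mathbf1,\mathbf N,0)$ & $0$ & $1$\\
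$\Omega$ & $(\mathbf1,\wedge^2\mathbf N,0)$ & $6$ & $2$\\
$\sigma$ & $(\mathbf1,\mathbf1,0)$ & $3/2$ & $0$\\ \hline\hline
\end{tabular}
\caption{Field content. No global symmetry is imposed.}\label{tab1}
\end{table}

The cubic $\mathrm{SU}(N)_{\rm L}$ anomaly was treated above. The mixed ones with $X$ and $B-L$ are proportional to $9/6-3/2=0$ and $9/3-3=0$. In all remaining anomalies, $J_L$ and $E_L$ cancel against their right-handed partners. What is left is the standard model with the right-handed neutrino charges of Refs.~\cite{445}, whose sum and sum of cubes both equal $-3$, as required.

The tensor $\Omega$ has two indices but dimension one, so the accidental nature of $I$ needs a new check. Consider $\ell=I-(B-L)/6$. It equals $1$ for $\Phi_i$ and $\Omega$, $-1/4$ for $\sigma$, and is at most $7/6$ in modulus for the fermions. No field has $|\ell|$ larger than its dimension, and $\ell=I$ for a gauge-invariant operator. By Eq.~(\ref{center}), every such operator, including those with fermions or derivatives, has dimension
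\begin{equation}\label{Dbound}
D\ge|I|=|k|N .
\end{equation}
From now on we write $\mathrm{U(1)_{PQ}}$ for $\mathrm{U(1)}_I$.

\section{Scalar sector and symmetry structure}
\label{sec:scalar}

We split the potential as $V=V_1+V_2$ and exhibit a choice of couplings for which the minimum can be found in closed form. The large scales are set by
\begin{align}
V_1={}&\lambda_1\sum_{j,j'}\Big|\Phi_j^\dagger\Phi_{j'}-\tfrac12w_j^2\delta_{jj'}\Big|^2
+\lambda_2\big(|\Omega|^2-\tfrac12v_\Omega^2\big)^2
+\lambda_3\big(|\sigma|^2-\tfrac12v_\sigma^2\big)^2\nonumber\\
&+\lambda_4\sum_j\Big(|\Phi_j^\dagger\Omega|^2+|\Phi_j^\dagger\Phi_1|^2+|\Phi_j^\dagger\Phi_2|^2\Big),
\end{align}
with positive couplings and $|\Omega|^2=\frac12\Omega^{*pq}\Omega_{pq}$.

This is a sum of squares. It vanishes when the $\Phi_j$ are orthogonal vectors of length $w_j/\sqrt2$, the norms of $\Omega$ and $\sigma$ take the values shown, and $\Omega$, $\Phi_1$, $\Phi_2$ lie in the two-dimensional complement of the $\Phi_j$. An antisymmetric tensor in two dimensions has a single component. Up to a gauge transformation, the minima are therefore
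\begin{equation}\label{vac}
\langle\Phi_j\rangle_p=\frac{w_je^{i\theta_j}}{\sqrt2}\delta_{jp},\qquad
\langle\Omega_{12}\rangle=\frac{v_\Omega e^{i\theta_\Omega}}{\sqrt2},\qquad
\langle\sigma\rangle=\frac{v_\sigma e^{i\theta_\sigma}}{\sqrt2},
\end{equation}
and they preserve $\mathrm{SU(2)_L}\otimes\mathrm{U(1)_X}$, with $X=Y$.

The fields $\Phi_j$, $\Omega$ and $\sigma$ have $2Nn+N(N-1)+2$ real components. At linear order the four terms of $V_1$ impose $n^2$, $1$, $1$ and $4n+n(n-1)$ independent conditions on them. This leaves $N^2-2$ massless modes. Of these, $N^2-3$ are absorbed by the broken gauge generators, and the last is the axion. The last $n$ components of $\Phi_{1,2}$ are also heavy, while their first two components form doublets $H_{1,2}$.

The other renormalizable terms allowed by the gauge group all conserve PQ. The minimum is nondegenerate apart from symmetry directions and $H_{1,2}$. Small values of those terms therefore do not change the pattern of breaking, provided the two doublet masses are tuned to remain light.

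The doublets feel the axion through
\begin{align}\label{V2}
V_2={}&m_1^2\Phi_1^\dagger\Phi_1+m_2^2\Phi_2^\dagger\Phi_2
+\lambda_5\big(\Phi_1^\dagger\Phi_1+\Phi_2^\dagger\Phi_2-\tfrac12v^2\big)^2\nonumber\\
&-\Big(\frac{\lambda_A}{M^3}\,\sigma^4\,\Omega^{*pq}\Phi_{1p}\Phi_{2q}+\mathrm{h.c.}\Big),
\end{align}
where $M=1.22\times10^{19}$~GeV. The last term conserves PQ and replaces the coupling $\sigma\Phi_1\Phi_2\Phi_3$ of Ref.~\cite{DLVV}. As in the Kim-Nilles mechanism~\cite{KimNilles}, its dimension makes the doublet mixing small for $\lambda_A\sim1$:
\begin{equation}\label{m0}
m_{12}^2=\lambda_Am_0^2,\qquad m_0^2\equiv\frac{|\langle\Omega_{12}\rangle|\,|\langle\sigma\rangle|^4}{M^3}.
\end{equation}
Choose $m_1^2=m_{12}^2\cot\beta$ and $m_2^2=m_{12}^2\tan\beta$. On the vacuum~(\ref{vac}), the quadratic terms combine into
$|m_1H_1-m_2e^{i(\theta_\Omega-4\theta_\sigma)}\,i\tau_2H_2^*|^2$, so $V_2$ is again a sum of squares. Its minimum preserves electric charge and has
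\begin{equation}\label{lock}
\langle\Phi_{1,2}\rangle_p=\frac{v_{1,2}\,e^{i\theta_{1,2}}}{\sqrt2}\,\delta_{1,2;\,p},\qquad
\tan\beta=\frac{v_1}{v_2},\qquad
\theta_1+\theta_2=\theta_\Omega-4\theta_\sigma ,
\end{equation}
where $\delta_{1,2;\,p}$ selects the first or second component and $v_1^2+v_2^2=v^2=(246~\mathrm{GeV})^2$. The spectrum contains a standard Higgs boson with $m_h^2=2\lambda_5v^2$ and a second doublet with $m_H^2=m_{12}^2/(\sin\beta\cos\beta)$.

\section{Quark masses and mixing}
\label{sec:quarks}

With flavor indices suppressed, the general renormalizable quark Yukawa Lagrangian is
\begin{align}\label{Yq}
-\mathcal L_{\rm Yq}={}&\overline{Q_{3L}}\Big(y_3^u\Phi_1u_R+y_3^d\Phi_2d_R+\sum_jy^J_{3j}\Phi_jJ_R\Big)\nonumber\\
&+\overline{Q_{\alpha L}}\Big(y_\alpha^u\Phi_2^*u_R+y_\alpha^d\Phi_1^*d_R+\sum_jy^J_{\alpha j}\Phi_j^*J_R\Big)+\mathrm{h.c.}
\end{align}
The $3n$ exotic quarks have charge $1/6$ and masses of order $y^Jw_j$, and cannot mix with the ordinary ones. The light mass matrices,
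\begin{equation}
m^u=\tfrac1{\sqrt2}\,\mathrm{diag}(-v_2,-v_2,v_1)\,y^u,\qquad
m^d=\tfrac1{\sqrt2}\,\mathrm{diag}(v_1,v_1,v_2)\,y^d,
\end{equation}
are arbitrary, and $V_{CKM}=U_L^{u\dagger}U_L^d$ is unitary. In the full mass matrix, the rows belonging to $Q_{3L}$ carry the phases $\theta_i$ and those belonging to each $Q_{\alpha L}$ carry $-\theta_i$. Hence
\begin{equation}\label{argdet}
\arg\det M_q=-\sum_{i=1}^N\theta_i+\mathrm{const}.
\end{equation}

\section{Lepton masses and mixing}
\label{sec:leptons}

The lepton masses come from
\begin{equation}
-\mathcal L_{\rm Yl}=\overline{\psi_L}\Big(y^e\Phi_2e_R+\sum_jy_j^E\Phi_jE_R
+\frac{y^\nu\sigma^2}{M^2}\Phi_1\nu_{1,2R}+\frac{\tilde y^\nu\sigma^{*4}}{M^4}\Phi_1\nu_{3R}\Big)+\mathrm{h.c.}
\end{equation}
The first two terms give masses to the charged leptons and to the exotic leptons of charge $-1/2$. Renormalizable neutrino masses are forbidden by $B-L$. The third term can be generated by a Dirac seesaw with vector-like neutral singlets of $B-L=-1$ and $-5/2$ at the scale $M$. It gives two neutrinos the masses
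\begin{equation}\label{mnu}
m_\nu=y^\nu\frac{v_1}{\sqrt2}\frac{|\langle\sigma\rangle|^2}{M^2}
\simeq0.11\,y^\nu~\mathrm{eV}\left(\frac{|\langle\sigma\rangle|/M}{8\times10^{-7}}\right)^2
\end{equation}
for $v_1\simeq v$. The third neutrino is practically massless, and the lepton mixing matrix is arbitrary.

The gauge transformation $\exp[4\pi i(B-L)/3]$ leaves every scalar invariant and multiplies every $\nu_L$ and $\nu_R$ by $e^{2\pi i/3}$. It is unbroken, so Majorana masses and neutrinoless double beta decay are forbidden to all orders.

\section{Basic axion properties}
\label{sec:axion}

Two combinations of the phases in Eqs.~(\ref{vac}) and~(\ref{lock}) are gauge invariant. One is fixed by Eq.~(\ref{lock}). The other appears in Eq.~(\ref{argdet}) and defines the axion,
\begin{equation}\label{adef}
\frac a{f_a}=-\sum_{i=1}^N\theta_i .
\end{equation}
The axion must be orthogonal to the absorbed Goldstone bosons. This is equivalent to minimizing the kinetic energy of the phases at fixed $a/f_a$.

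For phases with vevs $v_i$ and a constraint $\sum_iq_i\theta_i=\xi$, the minimum is $\frac12F^2(\partial\xi)^2$, with $F^{-2}=\sum_iq_i^2/v_i^2$, and is reached at $\theta_i=q_iF^2\xi/v_i^2$. We apply this to each side of the phase condition in Eq.~(\ref{lock}), and then to Eq.~(\ref{adef}). The result is
\begin{equation}\label{fa}
\frac1{f_a^2}=\frac1{F^2}+\sum_j\frac1{w_j^2},\qquad
F^2=\frac{v_1^2v_2^2}{v^2}+\left(\frac1{v_\Omega^2}+\frac{16}{v_\sigma^2}\right)^{-1}.
\end{equation}
With $\cos\delta\equiv f_a/F$, the axion profile is
\begin{equation}\label{profile}
\theta_1=-\cos^2\!\delta\cos^2\!\beta\,\frac a{f_a},\qquad
\theta_2=-\cos^2\!\delta\sin^2\!\beta\,\frac a{f_a},\qquad
\theta_j=-\frac{f_a^2}{w_j^2}\frac a{f_a}.
\end{equation}
The axion is invisible because $\Omega_{12}$, an $\mathrm{SU(2)_L}$ singlet with the same indices as $H_1H_2$, makes $F$ large.

\subsection{Axion couplings and standard model limits}

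By Eq.~(\ref{universal}) and Ref.~\cite{precisely}, the mass and photon coupling are
\begin{equation}
m_a\simeq5.7~\mu\mathrm{eV}\,\frac{10^{12}~\mathrm{GeV}}{f_a},\qquad
g_{a\gamma}=\frac{\alpha}{2\pi f_a}\left(-\frac43-1.92\right).
\end{equation}
Inserting Eq.~(\ref{profile}) in the Yukawa terms gives vector and axial couplings $(m_i\mp m_{i'})(c_f)_{ii'}/2f_a$ between mass eigenstates, with
\begin{equation}\label{cf}
c_e=-\cos^2\!\delta\sin^2\!\beta,\qquad
c_u=\cos^2\!\delta\,(\sin^2\!\beta-P^u),\qquad
c_d=\cos^2\!\delta\,(\cos^2\!\beta-P^d),
\end{equation}
and $P^q=U_L^{q\dagger}\,\mathrm{diag}(0,0,1)\,U_L^q$. As a check, the ordinary fermions contribute $\cos^2\delta$ to the color anomaly and $-\frac43\cos^2\delta$ to the electromagnetic one. The exotic fermions contribute $\sin^2\delta$ and $-\frac43\sin^2\delta$.

Eq.~(\ref{cf}) has the same form as in Ref.~\cite{DLVV}, but the range of $\delta$ is different. There, $\tan\delta=v_1v_2/(vw)$ is necessarily tiny. Here $\tan^2\delta=F^2\sum_jw_j^{-2}$ is a ratio of two large scales. For $w_j\gg F$ we recover the flavored DFSZ-like axion. For $w_j\ll F$ we obtain a KSVZ-like axion. All its tree-level couplings to ordinary charged fermions, including the flavor-changing ones, are suppressed by $\cos^2\delta$, while the enhanced photon coupling is unchanged.

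\subsection{Axion quality}

We now allow every gauge-invariant operator, suppressed by the appropriate power of $M$. Let $n_i$, $n_\Omega$ and $n_\sigma$ be the net numbers of $\Phi_i$, $\Omega$ and $\sigma$ in a scalar operator with $I=kN$. Under $U\in\mathrm U(N)_{\rm L}$ the operator is multiplied by $(\det U)^k$. A diagonal $U=\mathrm{diag}(e^{i\alpha_p})$ shifts $\theta_i$ by $\alpha_i$ and $\theta_\Omega$ by $\alpha_1+\alpha_2$. Together with $B-L$ invariance, this shows that the operator can be nonzero in the vacuum only if
\begin{equation}\label{rule}
n_j=k,\qquad n_1=n_2=k-n_\Omega,\qquad n_\sigma=-4n_\Omega .
\end{equation}
The leading solutions with $k\neq0$ are
\begin{equation}
\frac{c_1}{M^{N-4}}\,\epsilon\,\Phi_1\Phi_2\Phi_3\cdots\Phi_N,\qquad
\frac{c_2}{2M^{N-1}}\,\sigma^{*4}\,\epsilon\,\Omega\,\Phi_3\cdots\Phi_N ,
\end{equation}
and their conjugates, where $\epsilon$ is the Levi-Civita tensor. Every other solution has additional powers of vevs over $M$. Comparing with the QCD potential, whose curvature is $\chi=(75.5~\mathrm{MeV})^4$~\cite{precisely}, we find for arbitrary phases
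\begin{equation}\label{theta}
|\bar\theta|\le\frac{2M^2\varepsilon}{\chi}\left(|c_1|\frac{v_1v_2}2+|c_2|\,m_0^2\right),\qquad
\varepsilon\equiv\prod_j\frac{w_j}{\sqrt2M}.
\end{equation}
The role of $B-L$ is to require the four powers of $\sigma$ in the second operator. Charge assignments of this kind go back to Barr and Seckel~\cite{quality}, and were applied to $B-L$ in Ref.~\cite{ISY}. Unlike those models, ours needs no quarks that are chiral under the Abelian group.

Loops, including those with fermionic operators, do not produce terms of lower order in $1/M$. Eq.~(\ref{rule}) applies to the phase dependence of the full effective potential. Terms with $n_\Omega\ne k$ vanish with $v_1v_2$, and start at order $M^{4-N}$ by Eq.~(\ref{Dbound}). For $n_\Omega=k\ne0$ we must show that the inserted operators have $\sum(D-4)\ge N-1$. This rests on two facts.

(i) \emph{An operator with $n_\Omega\ne0$ has $D\ge7$.} Suppose $D\le6$, so that $I=0$, and take $n_\Omega>0$. Without fermions, $\Omega$ needs four $\sigma^*$ and two further fields to absorb its indices, which is too many. With a fermion pair there is room for three bosons in all. Then $I=0$ forces $n_\Omega=1$, and the pair must have $B-L=-3$, $-6$ or $-9$. In the first and last cases the two other bosons are $\sigma$ fields and the pair carries at most one index, so $I\ne0$. In the second case the pair is $\overline{\nu_{3R}}$ and a lepton. It needs three $\Phi^\dagger$ if the lepton is $\psi_L$, and a derivative and two $\Phi^\dagger$ otherwise.

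(ii) \emph{An operator with $n_\sigma\ne0$ has $D\ge6$.} By (i), the only candidate with $D\le5$ is $\sigma^2$ times a fermion pair with $B-L=-3$, or its conjugate. Such a pair consists of $\nu_R$ and an antilepton, and has $X\ne0$.

The renormalizable couplings thus conserve $n_\Omega$ and $n_\sigma$ as well as $I$. If $|k|\ge2$, or if two insertions violate PQ, then $\sum(D-4)\ge2N-8\ge N-1$. Otherwise we may take $k=1$, with a single PQ-violating insertion of dimension $D\ge N$. If another insertion has $n_\Omega\ne0$, (i) proves the claim. If none does, the PQ-violating one has $n_\Omega=1$. When it also has $n_\sigma=-4$, its dimension is at least $1+4+(N-2)=N+3$. When it does not, it contains fermions and has $D\ge N+1$. Indeed, $D=N$ would allow only two index-carrying fermions and no $\sigma$, which cannot balance the $B-L$ of $\Omega$. Another insertion then has $n_\sigma\ne0$, and (ii) supplies the two missing units.

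At leading order, loops therefore renormalize $c_1$ and $c_2$. Closing the Higgs lines of the first operator on $m_{12}^2$, for example, shifts $c_2$ by $c_1\lambda_A\ln(M/m_H)/4\pi^2\simeq0.9\,\lambda_Ac_1$.

Eq.~(\ref{theta}) also bounds $N$ from below. Eq.~(\ref{fa}) and the inequality of arithmetic and geometric means give $\varepsilon\ge(nf_a^2/2M^2)^{n/2}$. For $N=7$, $f_a\ge10^8$~GeV and $1/50\le\tan\beta\le50$, the first operator alone shifts $\bar\theta$ by at least about $2\times10^{-9}|c_1|$ for a generic phase. Smaller $N$ is worse, so high quality requires $N\ge8$.

To show that $N=8$ suffices, take
\begin{equation}\label{bench}
|\langle\sigma\rangle|=8\times10^{-7}M,\qquad
|\langle\Omega_{12}\rangle|=2\times10^{10}~\mathrm{GeV},\qquad
\lambda_A=2,\qquad\tan\beta=7 .
\end{equation}
Then $m_0^2=1.0\times10^5~\mathrm{GeV}^2$ and $m_H=1.2$~TeV, and Eq.~(\ref{mnu}) gives the atmospheric mass scale for $y^\nu\simeq0.45$. Table~\ref{tab2} shows two choices with equal $w_j=w$ and $\varepsilon=2.9\times10^{-59}$. For both,
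\begin{equation}
|\bar\theta|\le2.7\times10^{-11}\big(|c_2|+0.04\,|c_1|\big).
\end{equation}
This is below $10^{-10}$ for $|c_{1,2}|\le1$, even after adding the loop shift of $c_2$.

\begin{table}[h]
\begin{tabular}{cccccc}
\hline\hline
$N$ & $w/\sqrt2M$ & $f_a$ [GeV] & $m_a$ [meV] & $|g_{a\gamma}|$ [GeV$^{-1}$] & $\cos^2\delta$\\ \hline
$8$ & $1.75\times10^{-10}$ & $1.2\times10^9$ & $4.6$ & $3.1\times10^{-12}$ & $1.9\times10^{-3}$\\
$12$ & $1.40\times10^{-6}$ & $2.8\times10^{10}$ & $0.20$ & $1.3\times10^{-13}$ & $1.0$\\ \hline\hline
\end{tabular}
\caption{A KSVZ-like and a DFSZ-like benchmark, both with the parameters of Eq.~(\ref{bench}).}\label{tab2}
\end{table}

\subsection{Running of the gauge couplings}

The suppression by $M$ is meaningful only if no gauge coupling has a Landau pole below $M$~\cite{LRS}. We place all new thresholds at the exotic quark mass $m=y^Jw/\sqrt2$ and take $y^J=0.6$. This is close to the zero of the one-loop Yukawa beta function, which for small $y^E$ is proportional to $(N+8)(y^J)^2-8g_s^2-3(N^2-1)g_L^2/2N$. The one-loop gauge coefficients above $m$ are
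\begin{equation}
b_s=2N-11,\qquad b_L=-\frac{10N-11}3,\qquad b_X=\frac{3N}2+4 .
\end{equation}
Thus $\mathrm{SU}(N)_{\rm L}$ is asymptotically free. For $N=8$ and $12$, $\alpha_X^{-1}$ runs from $80$ and $70$ at $m$ to about $21$ at $M$. The $B-L$ coefficient is below $900$, and this coupling is a free parameter. It stays perturbative for $\alpha_{B-L}(m)\lesssim2\times10^{-4}$.

The restrictive case is QCD. Starting from $\alpha_s(m_t)=0.108$, the $3n$ exotic flavors give at one loop
\begin{equation}\label{tradeoff}
\alpha_s^{-1}(M)=52.5-\frac1\pi\ln\frac1{(y^J)^n\,\varepsilon}.
\end{equation}
The same parameter $\varepsilon$ controls both the quality and the running. The benchmarks have $\alpha_s^{-1}(M)=8.6$ and $8.0$.

Since this margin is small, we include two loops~\cite{MV}. With $x=\alpha_s^{-1}$ and $t=\ln\mu$,
\begin{equation}
\frac{dx}{dt}\ge-\frac1{2\pi}\Big(b_s+\frac{b_s'}{4\pi x}\Big)-K(t),\qquad b_s'=38N-102 .
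\end{equation}
We have dropped the Yukawa term, which increases $x$. The other gauge couplings enter through $K=3(N^2-1)\alpha_L/16\pi^2$, plus Abelian terms whose integral is below $0.03$. Using the one-loop $\alpha_L$, whose inverse runs from $37.5$ ($41.8$) to $122$ ($123$), we get $\Delta\equiv\int K\,dt<0.45$ ($0.55$) for $N=8$ ($12$).

The function $x(t)-\int_t^{\ln M}K\,dt'$ is at most $x$, and so obeys the same inequality without $K$. Integrating it gives $x(M)\ge z$, where
\begin{equation}\label{twoloop}
z_0-z-c\ln\frac{z_0+c}{z+c}=\frac{b_s}{2\pi}\ln\frac Mm,\qquad
c=\frac{b_s'}{4\pi b_s},\qquad z_0=x(m)-\Delta .
\end{equation}
Standard two-loop running up to $m$ gives $x(m)>27.1$ ($37.2$), so we may use $z_0=26.65$ ($36.65$). The right-hand side is $18.29$ ($28.95$). The left-hand side decreases with $z$ and equals $18.40$ ($29.04$) at $z=3.4$. Therefore, at this order,
\begin{equation}
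\alpha_s(M)<0.3
\end{equation}
for both benchmarks. Order-one threshold corrections to $\alpha_s^{-1}$ would change this bound noticeably. We have not followed the running of the scalar quartic couplings.

\subsection{Axion phenomenology}

The flavor-changing couplings in Eq.~(\ref{cf}) are those studied in Ref.~\cite{KLV}, with the new value of $\delta$. Meson decays and the exchange of the second doublet constrain the matrices $P^{u,d}$. Tree-level flavor violation in the down sector is absent for $U_L^d=1$, which the Yukawa couplings allow. The second doublet cannot be made arbitrarily heavy for $\lambda_A\sim1$. By Eqs.~(\ref{m0}) and~(\ref{theta}), raising $m_H$ requires a smaller $\varepsilon$, which Eq.~(\ref{tradeoff}) limits.

Gauge equivalence of the vacua does not by itself remove the domain walls. Strings that bound a single wall must also form~\cite{LRS}. For $v_\Omega\ll w,v_\sigma$ they do. Below $w$ the theory contains two Higgs doublets and the complex singlet $\Omega_{12}$, which enters Eq.~(\ref{V2}) linearly. The PQ transition of this singlet produces strings around which $\theta_\Omega$ winds once. By Eqs.~(\ref{lock}) and~(\ref{adef}), $a/f_a$ then also winds once, so each string bounds one wall and the network is unstable~\cite{VE}.

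The lightest exotic particle has a fractional charge that ordinary matter cannot carry, and is stable. The maximal temperature after inflation, $T_{\max}$, must therefore lie well below the exotic masses. For $N=8$ this requires PQ breaking before inflation. For $N=12$ these masses are several times $10^{12}$~GeV, while the PQ transition occurs near $3\times10^{10}$~GeV. As an estimate, $T_{\max}\sim10^{11}$~GeV restores the symmetry and suppresses pair production by a Boltzmann factor of order $e^{-100}$. The axion mass of this benchmark lies in the range found for post-inflationary dark matter in Ref.~\cite{strings}. Thermal production of $\nu_R$ through the $B-L$ boson may restrict $T_{\max}$ further, and we leave this for a dedicated study.

\section{Conclusions and outlook}
\label{sec:conc}

In 3-$N$-1 theories, the anomaly cancellation that links the three families also produces a Peccei-Quinn symmetry. Its domain wall number and photon coupling are those found in Ref.~\cite{DLVV} for one 3-3-1 model, and we have shown that they hold for the whole class.

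For $N\ge8$ this symmetry can be protected well enough to solve the strong CP problem in the presence of generic Planck-suppressed operators. In contrast to earlier 3-3-1 axions~\cite{DLVV,KLV,Pal,discrete}, our model assumes no global or discrete symmetry. In contrast to other models based on $N$-ality~\cite{DNU,LeeYin,Ardu,DDNN}, it has no hidden gauge group, and its photon coupling does not depend on the charges of the new fermions. The same gauge structure keeps neutrinos Dirac and gives the observed neutrino mass scale and a TeV-scale Higgs mixing with order-one couplings.

Some limitations remain. The hierarchies among the scalar masses are tuned, and the new gauge bosons are beyond collider reach. QCD is only moderately weak at the Planck scale. The stable exotic states require an upper bound on the temperature after inflation, so the model does not cover the high-temperature regime treated in Ref.~\cite{DDNN}. It would be useful to find an embedding in which these states decay while $\mathrm{U(1)_X}$ stays perturbative. By Sec.~\ref{sec:general}, any such model would have the same coupling to photons.

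\begin{thebibliography}{99}
\bibitem{PQ} R.~D.~Peccei and H.~R.~Quinn, Phys. Rev. Lett. {\bf 38} (1977) 1440.
\bibitem{WW} S.~Weinberg, Phys. Rev. Lett. {\bf 40} (1978) 223; F.~Wilczek, Phys. Rev. Lett. {\bf 40} (1978) 279.
\bibitem{DFSZ} M.~Dine, W.~Fischler and M.~Srednicki, Phys. Lett. B {\bf 104} (1981) 199; A.~R.~Zhitnitsky, Sov. J. Nucl. Phys. {\bf 31} (1980) 260.
\bibitem{KSVZ} J.~E.~Kim, Phys. Rev. Lett. {\bf 43} (1979) 103; M.~A.~Shifman, A.~I.~Vainshtein and V.~I.~Zakharov, Nucl. Phys. B {\bf 166} (1980) 493.
\bibitem{SVS} M.~Singer, J.~W.~F.~Valle and J.~Schechter, Phys. Rev. D {\bf 22} (1980) 738.
\bibitem{331} F.~Pisano and V.~Pleitez, Phys. Rev. D {\bf 46} (1992) 410; P.~H.~Frampton, Phys. Rev. Lett. {\bf 69} (1992) 2889.
\bibitem{DLVV} A.~G.~Dias, J.~Leite, J.~W.~F.~Valle and C.~A.~Vaquera-Araujo, ``Reloading the axion in a 3-3-1 setup,'' arXiv:2008.10650.
\bibitem{KLV} A.~Karan, J.~Leite and J.~W.~F.~Valle, ``Flavor-changing axions and Dirac neutrino masses,'' arXiv:2502.16000.
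\bibitem{quality} M.~Kamionkowski and J.~March-Russell, Phys. Lett. B {\bf 282} (1992) 137; R.~Holman {\it et al.}, Phys. Lett. B {\bf 282} (1992) 132; S.~M.~Barr and D.~Seckel, Phys. Rev. D {\bf 46} (1992) 539.
\bibitem{Pal} P.~B.~Pal, Phys. Rev. D {\bf 52} (1995) 1659.
\bibitem{discrete} A.~G.~Dias, V.~Pleitez and M.~D.~Tonasse, arXiv:hep-ph/0211107; A.~G.~Dias and V.~Pleitez, Phys. Rev. D {\bf 69} (2004) 077702; A.~G.~Dias, C.~A.~de~S.~Pires and P.~S.~Rodrigues da Silva, Phys. Rev. D {\bf 68} (2003) 115009.
\bibitem{GUT} H.~Georgi, L.~J.~Hall and M.~B.~Wise, Nucl. Phys. B {\bf 192} (1981) 409; S.~Dimopoulos, P.~H.~Frampton, H.~Georgi and M.~B.~Wise, Phys. Lett. B {\bf 117} (1982) 185.
\bibitem{DNU} L.~Di~Luzio, E.~Nardi and L.~Ubaldi, ``Accidental Peccei-Quinn symmetry protected to arbitrary order,'' arXiv:1704.01122.
\bibitem{LeeYin} H.-S.~Lee and W.~Yin, ``Peccei-Quinn symmetry from a hidden gauge group structure,'' arXiv:1811.04039.
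\bibitem{Ardu} M.~Ardu, L.~Di~Luzio, G.~Landini, A.~Strumia, D.~Teresi and J.-W.~Wang, ``Axion quality from the (anti)symmetric of SU($N$),'' arXiv:2007.12663.
\bibitem{LS} G.~Lazarides and Q.~Shafi, Phys. Lett. B {\bf 115} (1982) 21.
\bibitem{LRS} Q.~Lu, M.~Reece and Z.~Sun, ``The quality/cosmology tension for a post-inflation QCD axion,'' arXiv:2312.07650.
\bibitem{DDNN} L.~Di~Luzio, S.~Di~Valeriano, M.~Nardecchia and E.~Nardi, ``Reconciling axion quality with post-inflation cosmology,'' arXiv:2609.16110.
\bibitem{Pleitez} V.~Pleitez, arXiv:hep-ph/9302287.
\bibitem{Kong} O.~C.~W.~Kong, ``On extended electroweak symmetries,'' arXiv:hep-ph/0404238.
\bibitem{HueNinh} L.~T.~Hue and L.~D.~Ninh, ``The simplest 3-3-1 model,'' arXiv:1510.00302.
\bibitem{445} J.~C.~Montero and V.~Pleitez, Phys. Lett. B {\bf 675} (2009) 64; E.~Ma and R.~Srivastava, Phys. Lett. B {\bf 741} (2015) 217.
\bibitem{KimNilles} J.~E.~Kim and H.~P.~Nilles, Phys. Lett. B {\bf 138} (1984) 150.
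\bibitem{precisely} G.~Grilli di Cortona, E.~Hardy, J.~Pardo Vega and G.~Villadoro, JHEP {\bf 01} (2016) 034.
\bibitem{ISY} M.~Ibe, M.~Suzuki and T.~T.~Yanagida, JHEP {\bf 08} (2018) 049.
\bibitem{MV} M.~E.~Machacek and M.~T.~Vaughn, Nucl. Phys. B {\bf 222} (1983) 83.
\bibitem{VE} A.~Vilenkin and A.~E.~Everett, Phys. Rev. Lett. {\bf 48} (1982) 1867.
\bibitem{strings} K.~Saikawa, J.~Redondo, A.~Vaquero and M.~Kaltschmidt, arXiv:2401.17253.
\end{thebibliography}

\end{document}
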